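\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\WS}{\mathcal{S}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Zon}{\mathcal{Z}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Vt}{\operatorname{Vert}}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}

\title[Separation, liftings, and tilings]{Separation, liftings, and tilings:\\ a short proof of the Galashin--Postnikov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

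\begin{abstract}
Galashin and Postnikov, generalizing the \emph{strongly separated} collections of Leclerc and Zelevinsky, attached a notion of separation to every oriented matroid $\M$. They proved that the largest $\M$-separated collections have as many members as $\M$ has independent sets. They also matched these collections with the one-element liftings of $\M$ in general position and, for a vector configuration, with the fine zonotopal tilings.

We give a short proof of this theorem. The lifting is written down explicitly and checked against the orthogonality axioms, so we need neither Las Vergnas' extension theorem nor a classification in corank $2$. The Bohne--Dress theorem is not used either, and its case of fine tilings follows as a consequence.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Strongly separated} collections of subsets of $\{1,\dots,n\}$ go back to the work of Leclerc and Zelevinsky~\cite{LZ} on quantum flag minors. The largest ones have $\binom n0+\binom n1+\binom n2$ members and label the vertices of rhombus tilings of a $2n$-gon. In 2017, Galashin and Postnikov~\cite{GP} defined \emph{$\M$-separation} for an arbitrary oriented matroid $\M$ and found the general form of this fact: maximal \emph{by size} $\M$-separated collections correspond to \emph{one-element liftings of $\M$ in general position}, and their size is the number of independent sets of $\M$. For a vector configuration, they are the vertex sets of \emph{fine zonotopal tilings}. Our goal is a short proof of this theorem, \cite[Theorems~2.7 and~7.2]{GP}, in its full generality. We do not treat the classification of \emph{pure} oriented matroids in~\cite{GP}, which concerns maximality by inclusion.

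\medskip

The proof in~\cite{GP} passes from liftings to collections by counting topes, using a description of the circuits of a lifting. In the other direction it applies Las Vergnas' characterization of liftings~\cite[Theorem~7.1.8]{Book}. This requires a reduction to corank~$2$, realizability in that corank, and a study of the separated collections of an alternating matroid. Tilings are then reached through the Bohne--Dress theorem~\cite{Bohne,RZ}.

We use a single condition instead: \emph{the collection contains a boolean interval spanned by $B$, for every basis $B$}. A counting lemma shows that this condition characterizes the largest separated collections. The same intervals serve as the new cocircuits of the lifting and as the top-dimensional tiles of the tiling. Beyond the definitions and standard matroid constructions, the argument relies on the orthogonality axioms for oriented matroids and, for tilings, on the formula for the volume of a zonotope.

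\medskip

Several ingredients are known. The counting lemma is the ``sandwich theorem'' of Pajor~\cite{Pajor} and Bollob\'as--Radcliffe~\cite{BR}, whose extremal families are the lopsided sets of Lawrence~\cite{Lawrence}. Its recursion also gives the upper bound in~\cite{GP}, and it was applied to uniform oriented matroids in~\cite{GW} and to orientations of graphs in~\cite{KM}.

In terms of circuit signatures, our condition is Ding's \emph{triangulating} property~\cite{Ding}, introduced for regular matroids. The closest earlier work after~\cite{GP} is that of Backman, Santos, and Yuen~\cite{BSY}. They identified Ding's signatures with those of liftings, and derived a criterion of this kind for all oriented matroids from Las Vergnas' theorem; see also~\cite{Santos} for the related triangulations of Lawrence polytopes. We therefore do not claim the statement of Proposition~\ref{prop:liftings} as new. What we contribute is its direct proof, and the resulting route to the theorem of~\cite{GP}. Deleting a zone and comparing volumes, which we do in the last section, are familiar devices in the study of zonotopes; cf.~\cite{Shephard,RZ}.

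\medskip

The paper is arranged as follows. Section~\ref{sec:statements} states the results and Section~\ref{sec:background} lists the facts that we quote. The theorem for oriented matroids is proved in Sections~\ref{sec:size} and~\ref{sec:liftings}, and its version for tilings in Section~\ref{sec:tilings}.

\section{Separation, liftings, and zonotopal tilings}\label{sec:statements}

Throughout, $\M$ is an oriented matroid on a finite set $E$, and $\Ind(\M)$ is the family of its independent sets. Loops, coloops, and parallel elements are allowed. Circuits and cocircuits of an oriented matroid are always signed.

\subsection{Separation}
We regard a signed set $X=(X^+,X^-)$ also as a vector in $\{+,-,0\}^E$, with support $\ul X$ and zero set $X^0$. Two signed sets $X,Y$ \emph{share a sign} at $e$ if $X_e=Y_e\ne0$, and they \emph{clash} at $e$ if $X_e=-Y_e\neq0$. When no element is named, we mean ``at some element''. The \emph{tile} of $X$ is the boolean interval
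\[
\tau_X:=\{S\subset E\mid X^+\subset S,\ X^-\cap S=\emptyset\}.
\]
It is called an \emph{$I$-tile} if $X^0=I$. Note that $\tau_X$ and $\tau_Y$ are disjoint exactly when $X$ and $Y$ clash.

\begin{definition}[\cite{GP}]
A collection $\WS\subset2^E$ is \emph{$\M$-separated} if there are no $S,T\in\WS$ and no circuit $X$ with $X^+\subset S-T$ and $X^-\subset T-S$. Equivalently, $\WS$ meets at most one of $\tau_X$ and $\tau_{-X}$ for each circuit $X$. We put $\sigma_\WS(X)=+$ if $\WS$ meets $\tau_X$, $\sigma_\WS(X)=-$ if it meets $\tau_{-X}$, and $\sigma_\WS(X)=0$ otherwise. We call $\WS$ \emph{maximal by size} if no $\M$-separated collection has more members.
\end{definition}

A \emph{signature} is a map $\sigma$ from the circuits of $\M$ to $\{+,-\}$ with $\sigma(-X)=-\sigma(X)$. It divides the circuits into \emph{$\sigma$-positive} and \emph{$\sigma$-negative} ones, and it defines the $\M$-separated collection
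\[
\WS(\sigma):=2^E-\bigcup_{\sigma(X)=-}\tau_X.
\]

\subsection{One-element liftings}
A \emph{one-element lifting} of $\M$ is an oriented matroid $\Mt$ on $E\sqcup\{g\}$ such that $g$ is not a loop and $\Mt/g=\M$. We write signed subsets of $E\sqcup\{g\}$ as $(X,\epsilon)$, where $\epsilon$ is the sign of $g$. Each circuit $X$ of $\M$ extends to a unique circuit $(X,\sigma(X))$ of $\Mt$. The lifting is \emph{in general position} if $\sigma$ never vanishes, and then $\sigma$ is called \emph{the signature of $\Mt$}.

\begin{theorem}[{\cite[Theorem~7.2]{GP}}]\label{thm:main}
For every oriented matroid $\M$, the maximal by size $\M$-separated collections have $|\Ind(\M)|$ members and are in bijection with the one-element liftings of $\M$ in general position. A collection $\WS$ corresponds to the unique lifting with signature $\sigma_\WS$, and the lifting with signature $\sigma$ corresponds to $\WS(\sigma)$.
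\end{theorem}

\subsection{Zonotopal tilings}
Let $\V=(v_e)_{e\in E}$ be a configuration of vectors in $\R^d$, and let $\M_\V$ be its oriented matroid. A collection is \emph{$\V$-separated} if for any two members $S,T$, some linear function is positive on the vectors indexed by $S-T$ and negative on those indexed by $T-S$. By Gordan's theorem of the alternative, this is the same as being $\M_\V$-separated.

Put $p(x):=\sum_e x_ev_e$ for $x\in\R^E$. The \emph{zonotope} of $\V$ is $\Zon_\V:=p([0,1]^E)$. We identify the vertices of the cube $[0,1]^E$ with subsets of $E$, so that the tiles are the vertex sets of its faces. A \emph{fine zonotopal tiling} of $\Zon_\V$ is a subcomplex $\T$ of the cube whose union $|\T|$ is mapped by $p$ bijectively (hence homeomorphically) onto $\Zon_\V$. Its set of vertices is $\Vt(\T)\subset 2^E$.

\begin{theorem}[{\cite[Theorem~2.7]{GP}}]\label{thm:tilings}
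For every vector configuration $\V$, taking vertex sets gives a bijection from the fine zonotopal tilings of $\Zon_\V$ to the maximal by size $\V$-separated collections. These collections have $|\Ind(\M_\V)|$ members.
\end{theorem}

Together, the two theorems give a bijection between fine tilings of $\Zon_\V$ and liftings of $\M_\V$ in general position. This is the Bohne--Dress theorem for fine tilings.

\subsection{Triangulating signatures}
Let $\sigma$ be a signature. A signed set $Y$ is \emph{$\sigma$-compatible} if it shares a sign with every $\sigma$-positive circuit. This says that $Y$ clashes with every $\sigma$-negative circuit, so
\begin{equation}\label{eq:compatible}
Y\text{ is $\sigma$-compatible}\quad\Longleftrightarrow\quad\tau_Y\subset\WS(\sigma).
\end{equation}

\begin{definition}[cf.~\cite{Ding}]
A signature $\sigma$ is \emph{triangulating} if for every basis $B$ of $\M$ there is a $\sigma$-compatible signed set $Y^B$ with zero set $B$.
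\end{definition}

Such a $Y^B$ is unique. Indeed, for $e\notin B$, it must share a sign with the $\sigma$-positive circuit supported in $B\cup e$, and it can do so only at $e$.

We will show that both sides of Theorem~\ref{thm:main} are in bijection with triangulating signatures (Propositions~\ref{prop:collections} and~\ref{prop:liftings}).

\begin{example}
Let $\V$ consist of three equal nonzero vectors. The circuits are $(\{i\},\{j\})$ for $i\ne j$, so a signature is a tournament on $\{1,2,3\}$. For the six transitive tournaments, $\WS(\sigma)$ is a maximal chain in $2^E$. It has $4=|\Ind(\M_\V)|$ members, contains an $\{i\}$-tile for each $i$, and describes a tiling of a segment by three segments. For the two cyclic tournaments, $\WS(\sigma)=\{\emptyset,E\}$ and $\sigma$ is not triangulating.
\end{example}

\section{Background on oriented matroids}\label{sec:background}

\subsection{Elimination and orthogonality}
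We use the following facts from~\cite[Chapter~3]{Book}. The \emph{weak elimination} axiom says that if circuits $X\ne-X'$ clash at $e$, then some circuit $Z$ has $Z_e=0$ and $Z_f\in\{0,X_f,X'_f\}$ for all $f$. An oriented matroid is determined by its cocircuits, and the cocircuits of $\Mt/g$ are those of $\Mt$ that vanish at $g$. The \emph{composition} $X\circ Y$ equals $X$ on $\ul X$ and equals $Y$ elsewhere.

Two signed sets are \emph{orthogonal} if they have disjoint supports, or if they both share a sign and clash. The next statement is one of the standard axiomatizations of oriented matroids.

\begin{theorem}[{\cite{BL}, \cite[Theorem~3.4.3]{Book}}]\label{thm:orth}
For each circuit and each cocircuit of a matroid, choose a pair of opposite signed sets with that support. These are the circuits and cocircuits of an oriented matroid if and only if each signed circuit is orthogonal to each signed cocircuit.
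\end{theorem}

\subsection{The free coextension}\label{sec:coext}
Let $M$ be the matroid underlying $\M$, with rank function $r$. Its \emph{free coextension} $N$ is dual to the free extension of $M^*$; see~\cite[Chapter~7]{Oxley}. It is the matroid on $E\sqcup\{g\}$ with
\begin{equation}\label{eq:rank}
r_N(A\cup g)=r(A)+1,\qquad r_N(A)=\min(|A|,\,r(A)+1)\qquad(A\subset E).
\end{equation}
A \emph{double circuit} of $M$ is a minimal subset of $E$ that contains two different circuits of $M$, or equivalently a minimal $A$ with $|A|-r(A)\geq 2$. From~\eqref{eq:rank} one reads off the following.
\begin{itemize}
\item The circuits of $N$ are the sets $C\cup g$, for $C$ a circuit of $M$, and the double circuits of $M$.
\item The cocircuits of $N$ are the sets $(E-B)\cup g$, for $B$ a basis of $M$, and the cocircuits of $M$.
\end{itemize}

Every lifting $\Mt$ in general position has underlying matroid $N$. The first formula in~\eqref{eq:rank} holds because $\Mt/g=\M$ and $g$ is not a loop. For the second, an independent set of $\M$ remains independent in $\Mt$, while a dependent one contains the support of a circuit $X$ and so spans $g$, since $\sigma(X)\neq0$.

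\section{Maximal by size $\M$-separated collections}\label{sec:size}

A collection $\WS\subset2^E$ \emph{shatters} $A\subset E$ if every subset of $A$ has the form $S\cap A$ with $S\in\WS$. Here is the form of the sandwich theorem~\cite{Pajor,BR} that we need.

\begin{lemma}\label{lem:sandwich}
Let $\WS,\Delta\subset2^E$, and suppose that every set shattered by $\WS$ lies in $\Delta$. Then $|\WS|\le|\Delta|$, with equality if and only if $\WS$ contains an $I$-tile for every $I\in\Delta$.
\end{lemma}

\begin{proof}
We induct on $|E|$, the case $E=\emptyset$ being clear. For $e\in E$, put
\begin{align*}
\WS'&:=\{S-e\mid S\in\WS\}, & \Delta'&:=\{I\in\Delta\mid e\notin I\},\\
\WS''&:=\{S\subset E-e\mid S,\,S\cup e\in\WS\}, & \Delta''&:=\{I-e\mid e\in I\in\Delta\}.
\end{align*}
If $\WS'$ shatters $A$ then so does $\WS$, and if $\WS''$ shatters $A$ then $\WS$ shatters $A\cup e$. So the lemma applies to $(\WS',\Delta')$ and $(\WS'',\Delta'')$ on $E-e$, and
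\[
|\WS|=|\WS'|+|\WS''|\le|\Delta'|+|\Delta''|=|\Delta|.
\]
If $\WS$ contains an $I$-tile for every $I\in\Delta$, then both smaller pairs inherit this property, and equality follows. Conversely, assume equality and let $I\in\Delta$. If $I=\emptyset$, any member of the nonempty collection $\WS$ forms an $I$-tile. Otherwise choose $e\in I$ above. Since $|\WS''|=|\Delta''|$, there is an $(I-e)$-tile in $\WS''$, and hence an $I$-tile in $\WS$.
\end{proof}

Next we exhibit one triangulating signature. It is the lexicographic signature of Las Vergnas; cf.~\cite[Section~7.2]{Book}.

\begin{lemma}\label{lem:lex}
Let $E=\{1,\dots,n\}$, and let $\sigma(X)$ be the first nonzero entry of the circuit $X$. Then $\sigma$ is triangulating.
\end{lemma}

\begin{proof}
Fix a basis $B$. For $i\notin B$, put $W^i:=(\{i\},\emptyset)$. For $i\in B$, take the cocircuit supported in $(E-B)\cup i$ that is negative at $i$, and let $W^i$ be obtained from it by changing that entry to $0$. Then $Y:=W^1\circ\dots\circ W^n$ has zero set $B$.

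Let $X$ be a $\sigma$-positive circuit, with first nonzero entry $X_m=+$. For $i<m$ we have $X_i=0$, so $X$ is orthogonal to $W^i$. Moreover, $X$ shares a sign with $W^m$. This is clear if $m\notin B$; if $m\in B$, then $X$ clashes at $m$ with the cocircuit defining $W^m$, and so shares a sign with it elsewhere. Thus the first $W^i$ whose support meets $\ul X$ shares a sign with $X$, and therefore so does $Y$.
\end{proof}

\begin{proposition}\label{prop:collections}\leavevmode
\begin{enumerate}
\item An $\M$-separated collection is maximal by size if and only if it contains a $B$-tile for every basis $B$. In that case it has $|\Ind(\M)|$ members.
\item The maps $\WS\mapsto\sigma_\WS$ and $\sigma\mapsto\WS(\sigma)$ are inverse bijections between maximal by size $\M$-separated collections and triangulating signatures.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A collection that shatters a superset of $\ul X$ meets both $\tau_X$ and $\tau_{-X}$. So an $\M$-separated collection shatters only independent sets, and Lemma~\ref{lem:sandwich} applies with $\Delta=\Ind(\M)$. Since a $B$-tile contains an $I$-tile for each $I\subset B$, the bound $|\Ind(\M)|$ is attained exactly when there is a $B$-tile for every basis. By Lemma~\ref{lem:lex} and~\eqref{eq:compatible}, some collection does attain it.

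(2) By (1) and~\eqref{eq:compatible}, $\WS(\sigma)$ is maximal by size if and only if $\sigma$ is triangulating. Now let $\WS$ be maximal by size and let $X$ be a circuit. Choose $e\in\ul X$, a basis $B\supset\ul X-e$, and a $B$-tile $\tau_Y\subset\WS$. The supports of $X$ and $Y$ meet only at $e$, so $\tau_Y$ meets one of $\tau_X,\tau_{-X}$. Hence $\sigma_\WS$ never vanishes and is a signature. By definition $\WS\subset\WS(\sigma_\WS)$, and maximality gives equality. Finally, if $\WS=\WS(\sigma)$, then $\WS$ avoids the tiles of all $\sigma$-negative circuits, which forces $\sigma_\WS=\sigma$.
\end{proof}

\section{One-element liftings}\label{sec:liftings}

A triangulating signature tells us how to sign the circuits and cocircuits of $N$ that contain $g$. The remaining cocircuits are already signed by $\M$. The following lemma, valid for any signature, supplies signs for the double circuits.

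\begin{lemma}\label{lem:double}
Let $\sigma$ be a signature and let $A$ be a double circuit. There are a $\sigma$-positive circuit $X$ and a $\sigma$-negative circuit $X'$ that do not clash and satisfy $\ul X\cup\ul{X'}=A$.
\end{lemma}

\begin{proof}
Choose a $\sigma$-positive circuit $X$ and a $\sigma$-negative circuit $X'$, with different supports inside $A$, that clash at as few elements as possible. The union of their supports is $A$, by the minimality of $A$.

Suppose that they clash at $e$, and let $Z$ be a circuit given by weak elimination. Its support lies in $A-e$, so it differs from $\ul X$ and $\ul{X'}$. If $Z$ clashes with $X$ or $X'$ at $f$, then $f\neq e$ and $X$ clashes with $X'$ at $f$. Replace $X$ by $Z$ if $\sigma(Z)=+$, and replace $X'$ by $Z$ otherwise. The new pair has fewer clashes, a contradiction.
\end{proof}

\begin{proposition}\label{prop:liftings}
Sending a lifting to its signature is a bijection from the one-element liftings of $\M$ in general position to the triangulating signatures.
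\end{proposition}

\begin{proof}
Let $\Mt$ be a lifting in general position with signature $\sigma$. By Section~\ref{sec:coext}, for each basis $B$ it has a cocircuit $(Y,-)$ with $Y^0=B$. If $X$ is $\sigma$-positive, then the circuit $(X,+)$ clashes with $(Y,-)$ at $g$, so $X$ shares a sign with $Y$. Thus $\sigma$ is triangulating and $Y=Y^B$. The cocircuits of $\Mt$ are therefore
\begin{equation}\label{eq:cocircuits}
\pm(Y^B,-)\ \text{ for $B$ a basis of $\M$},\qquad (D,0)\ \text{ for $D$ a cocircuit of $\M$}.
\end{equation}
In particular, $\sigma$ determines $\Mt$.

Conversely, let $\sigma$ be triangulating. Sign the cocircuits of $N$ by~\eqref{eq:cocircuits}, and sign its circuits by
\[
\pm(X,+)\ \text{ for $X$ a $\sigma$-positive circuit},\qquad \pm(X\circ X',0),
\]
where one pair $X,X'$ is taken from Lemma~\ref{lem:double} for each double circuit. Note that $X\circ X'$ equals $X$ on $\ul X$ and equals $X'$ on $\ul{X'}$. There are four orthogonality relations to check.
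\begin{itemize}
\item $(X,+)$ and $(D,0)$ are orthogonal because $X$ and $D$ are.
\item $(X,+)$ and $(Y^B,-)$ clash at $g$, and $X$ shares a sign with $Y^B$.
\item $(X\circ X',0)$ and $(D,0)$ are orthogonal because $D$ is orthogonal to $X$ and $X'$.
\item $(X\circ X',0)$ and $(Y^B,-)$ are orthogonal because $Y^B$ shares a sign with the $\sigma$-positive circuit $X$ and clashes with the $\sigma$-negative circuit $X'$.
\end{itemize}
By Theorem~\ref{thm:orth}, we have defined an oriented matroid $\Mt$. Its cocircuits vanishing at $g$ are those of $\M$, so $\Mt/g=\M$. By construction, it is in general position with signature $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compose the bijections of Propositions~\ref{prop:collections} and~\ref{prop:liftings}. The size is given by Proposition~\ref{prop:collections}(1).
\end{proof}

\section{Zonotopal tilings}\label{sec:tilings}

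Theorem~\ref{thm:tilings} follows from Theorem~\ref{thm:main} and the Bohne--Dress theorem, as in~\cite{GP}. We derive it directly from Proposition~\ref{prop:collections}(1) instead. The main observation is that a tiling survives when vectors are shortened or deleted.

\begin{lemma}\label{lem:shrink}
Let $\T$ be a fine zonotopal tiling of $\Zon_\V$, let $A\subset E$, and let $0<\lambda_e\le1$ for $e\in A$. Then the coordinate projection of $\T$ to $[0,1]^A$ is a fine zonotopal tiling for the configuration $(\lambda_ev_e)_{e\in A}$.
\end{lemma}

\begin{proof}
It is enough to change one vector $v_e$ to $\lambda v_e$, where $0\le\lambda\le1$ and $\lambda=0$ stands for deleting $e$. Put $q(x):=p(x)-(1-\lambda)x_ev_e$. We must show that
\begin{enumerate}
\item[(a)] two distinct points of $|\T|$ have the same image under $q$ only if $\lambda=0$ and they differ in the $e$-th coordinate alone;
\item[(b)] $q(|\T|)=q([0,1]^E)$.
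\end{enumerate}
Both are clear if $v_e=0$, so assume $v_e\ne0$.

Fix $w\in\R^d$. The values of $t$ with $w+tv_e\in\Zon_\V$ form an interval. For these $t$, let $x(t)\in|\T|$ be the point with $p(x(t))=w+tv_e$. Then
\[
q(x(t))=w+f(t)v_e,\qquad\text{where}\quad f(t):=t-(1-\lambda)x_e(t).
\]
The path $x(t)$ is continuous and consists of finitely many linear pieces, each inside a face of $\T$. If $x_e$ is constant on that face, then $f$ has slope $1$ on the piece. Otherwise the face is parallel to the $e$-th axis. Since $p$ is injective on the face, the path then runs along this axis at unit speed, and $f$ has slope $\lambda$. Consequently $f$ is nondecreasing, and it is constant on a nontrivial interval only if $\lambda=0$ and $x_e$ is the only coordinate that changes there.

Two points of $|\T|$ with the same image under $q$ lie on one such path, so (a) follows. For (b), write a point of $q([0,1]^E)$ as $w+uv_e$, with $0\le u\le\lambda$ and $w$ in the zonotope of the other vectors. For this $w$, the path is defined on $[0,1]$, and $f(0)\le0\leq u\leq\lambda\le f(1)$. Hence $f(t)=u$ for some $t$.
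\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tilings}]
We may assume that $\V$ spans $\R^d$.

\smallskip
\emph{From tilings to collections.} Let $\T$ be a fine zonotopal tiling. Given a circuit $X$, choose a dependence
\[
\sum_{e\in X^+}\lambda_ev_e=\sum_{e\in X^-}\lambda_ev_e,\qquad 0<\lambda_e\le1,
\]
and apply Lemma~\ref{lem:shrink} with $A=\ul X$. If $\Vt(\T)$ met both $\tau_X$ and $\tau_{-X}$, the resulting tiling would have two distinct vertices $X^+$ and $X^-$ with the same image. Hence $\Vt(\T)$ is separated.

Given a basis $B$, apply the lemma with $A=B$ and all $\lambda_e=1$. The only fine tiling for a basis is the whole cube $[0,1]^B$, so some face of $\T$ projects onto this cube. The vertices of that face include a $B$-tile. By Proposition~\ref{prop:collections}(1), $\Vt(\T)$ is maximal by size and has $|\Ind(\M_\V)|$ members.

\smallskip
\emph{From collections to tilings.} Let $\WS$ be maximal by size, and let $\T(\WS)$ consist of the faces of the cube with all vertices in $\WS$. Suppose that $p(x)=p(y)$ for distinct points $x,y$, lying in faces with vertex sets $\tau_Y,\tau_{Y'}\subset\WS$ respectively. Since $x-y$ is a nonzero linear dependence of $\V$, there is a circuit $X$ with $x_e>y_e$ on $X^+$ and $x_e<y_e$ on $X^-$. Then $x_e\neq 0$ on $X^+$ and $x_e\neq1$ on $X^-$, so $Y$ does not clash with $X$. Likewise, $Y'$ does not clash with $-X$. Thus $\WS$ meets both $\tau_X$ and $\tau_{-X}$, a contradiction. So $p$ is injective on $|\T(\WS)|$.

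For each basis $B$, the complex $\T(\WS)$ has a face whose vertices form a $B$-tile. Its image is a parallelotope of volume $|\det(v_e)_{e\in B}|$, and by injectivity these parallelotopes have disjoint interiors. The volume formula~\cite{Shephard}
\[
\operatorname{vol}(\Zon_\V)=\sum_{B\text{ a basis}}|\det(v_e)_{e\in B}|
\]
shows that their union is a closed subset of $\Zon_\V$ of full volume, hence all of $\Zon_\V$. Therefore $\T(\WS)$ is a fine zonotopal tiling.

\smallskip
Finally, $\Vt(\T(\WS))=\WS$ by definition. Every tiling $\T$ is contained in $\T(\Vt(\T))$, and the two are equal because both map bijectively onto $\Zon_\V$.
\end{proof}

\end{document}
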